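\documentclass[aps,prd,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Sudden future singularities are weak along almost every geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We follow causal geodesics into finite-time singularities of cosmological models, assuming neither a symmetry nor an asymptotic expansion. Suppose that the extrinsic curvature and the gradient of the lapse remain bounded, and that the strong energy condition holds up to an integrable error. Then almost every causal geodesic arrives with a definite velocity, can be continued through the singularity, and finds it weak in the senses of both Tipler and Kr\'olak. No control of the Weyl tensor or of the spatial Christoffel symbols is needed. An example shows that ``almost every'' cannot be replaced by ``every''.
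\end{abstract}

\maketitle

Barrow noticed \cite{barrow} that the pressure of a FLRW universe may diverge at a finite time while the scale factor, the expansion rate and the density stay finite, and the weak and strong energy conditions hold. Fern\'andez-Jambrina and Lazkoz \cite{FL1} showed that causal geodesics cross these sudden singularities, which are weak in the senses of Tipler \cite{tipler} and Kr\'olak \cite{krolak}. They later treated every scale factor with a generalized power expansion \cite{FL2}. It turned out that type III singularities \cite{NOT}, where the scale factor is finite but its derivative is not, are Tipler weak and Kr\'olak strong.

Less is known without homogeneity. Sudden singularities occur in exact inhomogeneous models \cite{dabrowski} and in a quasi-isotropic series solution with nine free functions \cite{BCT}. The most general result on their geodesics that we know of is due to Barrow and Cotsakis \cite{BC}, who extended the conclusions of \cite{FL1} to that series; Brans--Dicke theory is treated likewise in \cite{BD}. Their argument needs continuous Christoffel symbols, and it reads the growth of the curvature off the series. It thus leaves open whether weakness follows from the properties that define a sudden singularity, or from the form assumed for the metric.

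Our aim is to show that the defining properties, a finite expansion rate and an energy condition, are enough. The outcome is contained in statements (A), (B) and (C) below. We assume no bound on the Weyl tensor or on the spatial derivatives of the metric of the slices, and no upper bound on the Ricci tensor. Hence neither the geodesic equations nor the deviation equations are under control at the singularity. Instead of integrating them, we compare areas of light cones. This gives information on almost every geodesic, and we shall see that in this generality no more is true.

Some of the tools are borrowed. The integrability condition below and the resulting bound on the energy are those of Choquet-Bruhat and Cotsakis \cite{CBC}. The upper bound on the area of a light cone is a variant of \cite{CCM,grant}. Inferring from a nearly maximal volume that most geodesics behave well is familiar in Riemannian geometry (see e.g.\ \cite{KLP}), and so is smoothing a corner while keeping track of the curvature \cite{perelman,miao}.

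We consider metrics
\begin{equation}\label{metric}
g=-N^2dt^2+\gamma_t
\end{equation}
on $[0,T)\times\Sigma$, smooth for $t<T$, where $\Sigma$ has any dimension $d\ge2$ and $\gamma_0$ is complete. The lapse lies between two positive constants and extends continuously to $t=T$, as it does in the synchronous gauge $N=1$. Let $n=N^{-1}\partial_t$ and $K=\partial_t\gamma/2N$. Let $\kappa,\mu\ge0$ be continuous functions on $[0,T)$ such that
\begin{gather}
N|K|+|\nabla N|\le\kappa(t),\label{kappa}\\
\Ric(v,v)\ge-\mu(t)\,g(v,n)^2\quad\text{for causal }v.\label{mu}
\end{gather}
Here $\nabla$ and the norms refer to $\gamma_t$, and $|K|$ is the operator norm. The strong energy condition is the case $\mu=0$. We always assume
\begin{equation}\tag{I}
k:=\int_0^T\kappa\,dt<\infty,\qquad\int_0^T(T-t)\,\mu\,dt<\infty.
\end{equation}
For Kr\'olak's criterion we shall assume in addition
\begin{equation}\tag{II}
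\liminf_{t\to T}\kappa(t)<\infty,\qquad\int_0^T\mu\,dt<\infty.
\end{equation}

In a FLRW model we may take $\kappa=|H|$, with $H=\dot a/a$. If $a$ has a finite positive limit and a leading nonsmooth term $(T-t)^\alpha$, then $\mu=O(1+(T-t)^{\alpha-2})$. Thus (I) holds for all $\alpha>0$, which includes type III, and (II) holds for $\alpha>1$, which includes the models of \cite{barrow,FL1}. Both hold for metrics with a twice differentiable expansion of the type used in \cite{BCT,BC}.

Write the tangent to a causal geodesic with affine parameter $\lambda$ as $v=E(n+w)$, where $w$ is tangent to the slices and $|w|\le1$. Since $\nabla_nn=\nabla N/N$, the geodesic equations give
\begin{subequations}\label{geo}
\begin{gather}
\frac{dt}{d\lambda}=\frac EN,\qquad\frac{dx}{dt}=Nw,\\
\frac{d\ln E}{dt}=-NK(w,w)-w\cdot\nabla N.
\end{gather}
\end{subequations}
Hence $|d\ln E/dt|\le\kappa$. Likewise $|\partial_t\ln\gamma_t(X,X)|\le2\kappa$ for every $X\ne0$. By (I), the metrics $\gamma_t$ are uniformly equivalent and converge uniformly to a continuous metric $\gamma_T$, and the spacetime is globally hyperbolic \cite{CBC}. Every causal geodesic reaches a definite point of $t=T$ at a finite value $L$ of $\lambda$, with finite nonzero energy. Nothing is known yet about its direction of arrival.

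We label geodesics by their position $x$ and momentum $p=E\gamma_t(w,\cdot)$ at $t=0$. ``Almost every'' refers to the measure $dx\,dp$, separately for null geodesics and for timelike ones of unit mass. The evolution $\Phi_t$ of these data is generated by the Hamiltonians $N|p|$ and $N(1+|p|^2)^{1/2}$, so it preserves $dx\,dp$.

It suffices to study light rays. Indeed, the metric $g+dz^2$ has the form (\ref{metric}) in one more dimension, with the same $N$, $\kappa$ and $\mu$. A timelike geodesic of $g$ lifts to a null geodesic of $g+dz^2$ when $z$ is taken to be its proper time. Up to translations in $z$, all null geodesics with increasing $z$ arise in this way, and sets of measure zero correspond. The Jacobi equation on $v^\perp$ is the Jacobi equation on the screen space of the lift.

For light rays only the direction of $p$ matters. Let $\nu_t$ be the product of the volume of $\gamma_t$ and the normalized measure on the sphere of directions. Since $dx\,dp$ is proportional to $E^{d-1}dE\,d\nu_t$, and $\Phi_t$ commutes with rescalings of $p$,
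\begin{equation}\label{liouville}
d\nu_0=(E_t/E_0)^d\,d\nu_t\le e^{dk}\,d\nu_t.
\end{equation}

This yields a counting argument that we shall use three times. Restrict the initial positions to a compact set, so that the rays stay over a larger compact set $D$. Suppose that, at every point $(t_1,x_1)$ with $x_1\in D$, the rays lacking some property form a fraction at most $\varepsilon(t_1)$ of the directions, and that $\varepsilon(t_1)\to0$ as $t_1\to T$. By (\ref{liouville}) these rays have $\nu_0$-measure at most $e^{dk}\varepsilon(t_1)\mathrm{Vol}_{\gamma_{t_1}}(D)$, which tends to zero. So almost every ray has the property. (A sequence of times $t_1$ is enough, and then all the sets involved below are Borel.)

We now estimate such fractions. Consider a metric of the form (\ref{metric}), smooth around a slab $t_1\le t\le t_2$, and a point $q=(t_1,x_1)$. Put $m=d-1$ and $\rho=N_0(t_2-t_1)$, where $N_0$ is a constant within the bounds of the lapse. Assume that a chart centered at $x_1$ contains the Euclidean ball of radius $2\rho$, and that over this ball, for a small $\varepsilon$,
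\begin{subequations}\label{small}
\begin{gather}
e^{-\varepsilon}\le\frac N{N_0}\le e^{\varepsilon},\quad
e^{-2\varepsilon}\delta_{ij}\le\gamma_{ij}\le e^{2\varepsilon}\delta_{ij},\\
\int_{t_1}^{t_2}\!\kappa\,dt\le\varepsilon,\quad
\int_{t_1}^{t_2}\frac{(t-t_1)(t_2-t)}{t_2-t_1}\,\mu\,dt\le\varepsilon.
\end{gather}
\end{subequations}
The letter $C$ stands for constants independent of $q$, of the slab and of $\varepsilon$. We normalize the rays from $q$ by $\lambda=0$ and $E=1$ at $q$. Then $d\lambda/dt$ equals $N_0$ up to a factor $e^{\pm2\varepsilon}$, and the affine length $\ell$ up to $t_2$ equals $\rho$ up to the same factor.

Let $A$ be the $m\times m$ matrix of Jacobi fields in a parallel screen frame with $A(0)=0$ and $A'(0)=I$, where primes denote $d/d\lambda$. Before the first conjugate point, $B=A'A^{-1}$ is symmetric, with trace $\theta$ and traceless part $\sigma$. Raychaudhuri's equation for $y=(\det A)^{1/m}$ reads
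\begin{equation}\label{ray}
y''=-\frac{\Ric(v,v)+|\sigma|^2}{m}\,y\le uy,\qquad u:=\frac{\mu E^2}{m},
\end{equation}
with $y(0)=0$ and $y'(0)=1$. Taylor's formula gives
\begin{equation}\label{taylor}
\frac{y(\lambda)}{\lambda}\le1+\int_0^\lambda\zeta\Big(1-\frac\zeta\lambda\Big)u(\zeta)\,\frac{y(\zeta)}{\zeta}\,d\zeta.
\end{equation}
By (\ref{small}), $\int_0^\ell\zeta(1-\zeta/\ell)u\,d\zeta\le C\varepsilon$. Taking the supremum of $y/\lambda$ in (\ref{taylor}), we find that a ray without conjugate points before $t_2$ obeys
\begin{equation}\label{upper}
y\le(1+C\varepsilon)\rho\qquad\text{on }[0,\ell].
\end{equation}

A lower bound comes from causality alone. The compact set $\Omega=\{x:(t_2,x)\in J^+(q)\}$ contains the Euclidean ball of radius $e^{-2\varepsilon}\rho$ and lies in the ball of radius $e^{2\varepsilon}\rho$. Radial projection maps $\partial\Omega$ onto the inner sphere without increasing distances. So the Euclidean area of $\partial\Omega$ is at least $c_me^{-2m\varepsilon}\rho^m$, where $c_m$ is the area of the unit sphere.

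Let $F(\omega)$ be the position at $t_2$ of the ray with initial direction $\omega$. The Jacobian of $F$, measured with $\gamma_{t_2}$, is $|\det A(\ell)|$. Let $W$ be the closed set of directions whose rays end outside $I^+(q)$. These rays have no conjugate points before $t_2$, and every point of $\partial\Omega$ is reached by one of them \cite{HE}. With $d\omega$ the normalized measure, the area formula gives
\begin{equation}\label{lower}
\int_Wy(\ell)^m\,d\omega\ge(1-C\varepsilon)\rho^m.
\end{equation}
Thus the function equal to $y(\ell)^m/\rho^m$ on $W$, and to zero elsewhere, is at most $1+C\varepsilon$ and has mean at least $1-C\varepsilon$. Therefore
\begin{equation}\label{Z}
Z:=\{\omega\in W:y(\ell)^m\ge\tfrac12\rho^m\},\qquad|Z|\ge1-C\varepsilon.
\end{equation}

Near the singularity, (\ref{small}) is automatic. For $x_1\in D$ take $N_0=N(T,x_1)$, and change one of finitely many fixed charts affinely so that $\gamma_T(x_1)=\delta_{ij}$. The metric is uniformly continuous on compact sets up to $t=T$. Together with (I), this gives (\ref{small}) for all $t_2\in(t_1,T)$, with a common $\varepsilon=\varepsilon(t_1)$ that tends to zero as $t_1\to T$. We choose it also to exceed $\int_{t_1}^T(T-t)\mu\,dt$.

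Our first application concerns the direction of arrival. Fix $q$, write $\Omega_t$ and $F_t$ for the objects above when $t_2=t$, and now let $\rho=N_0(T-t_1)$. The sets $\Omega_t$ increase to a bounded set $U$, and $F_t\to F_T$ uniformly. We use four standard facts on the Euclidean perimeter measure $\mathrm{Per}$ \cite{AFP,maggi}:
\begin{enumerate}
\item It is bounded by the area measure of the topological boundary.
\item It is lower semicontinuous under $L^1$ convergence of sets.
\item It obeys the isoperimetric inequality.
\item If finite, it is carried by the reduced boundary. The dilations of the set about any point of the reduced boundary converge in $L^1_{\rm loc}$ to a half-space (De Giorgi).
\end{enumerate}
By the first fact and (\ref{upper}), every Borel set $S$ satisfies
\begin{equation}\label{per}
\mathrm{Per}(\Omega_t;S)\le(1+C\varepsilon)\,c_m\rho^m\,|F_t^{-1}(S)|.
\end{equation}
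The measures on the right converge weakly as $t\to T$. By the second fact, (\ref{per}) therefore holds for $U$ and $F_T$. Since $U$ contains the open ball of radius $e^{-2\varepsilon}\rho$, its total perimeter is at least $(1-C\varepsilon)c_m\rho^m$. Taking for $S$ the reduced boundary of $U$, we see that all but a fraction $C\varepsilon$ of the rays end on it.

Let $x(t)$ be one of these rays and $x_T$ its endpoint. Measure lengths with the constant metric $\gamma_T/N^2$ evaluated at $(T,x_T)$, so that near this point the speed of light is $1+o(1)$. Since $J^+(q)$ contains the future of $(t,x(t))$, the set $U$ contains a ball of radius $(1-o(1))(T-t)$ about $x(t)$. Let $\xi$ be any limit point of $(x(t)-x_T)/(T-t)$. Then $\|\xi\|\le1$, and the open unit ball about $\xi$ lies in the limiting half-space, whose boundary contains the origin. This forces $\xi$ to be the inner unit normal of the half-space.

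Hence $x(t)$ has the left derivative $-\xi$ at $T$. By the counting argument, almost every ray has such a derivative, of unit norm. As $E/N$ converges, the ray also has a left derivative with respect to $\lambda$. We denote the corresponding momentum by $p_T$, and put $\Phi_T(x,p)=(x_T,p_T)$.

Along such a ray $\|\dot x\|\to1$, while the mean of $\dot x$ over $[t,T]$ tends to the unit vector $-\xi$. Expanding the square shows that the mean of $\|\dot x+\xi\|^2$ tends to zero. So the momentum converges to $p_T$ in the mean, and by projection the same is true of almost every timelike geodesic.

Let $\varphi(x,p)$ be continuous with compact support. By (\ref{geo}), the functions $\varphi\circ\Phi_t$ have their supports in a common compact set. Average the identity $\int\varphi\circ\Phi_t\,dx\,dp=\int\varphi\,dx\,dp$ over $t\in[T-s,T]$ and let $s\to0$. Dominated convergence gives the same identity for $\Phi_T$, which thus preserves the measure.

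Now attach on $t>T$ any spacetime with the same limiting $N$ and $\gamma_T$ whose time reverse satisfies our hypotheses with (I). The mirror image $t\mapsto2T-t$ is always available. Its terminal map also preserves the measure. By Lusin's theorem, that map sends a $\sigma$-compact set of full measure onto a $\sigma$-compact set, whose complement has a null preimage and is therefore null. So almost every pair $(x_T,p_T)$ belongs to an outgoing geodesic. Since $\Phi_T$ pulls null sets back to null sets, we have proved:

\medskip\noindent
(A) \emph{Under (I), almost every causal geodesic has a position and a velocity at $t=T$, and the map from initial to terminal data preserves the Liouville measure. In every continuation of the spacetime of the kind just described, almost every causal geodesic joins an outgoing one to form a curve that is differentiable at the singularity.}
\medskip

We turn to tidal forces. For $b<L$, let $A_b$ be the Jacobi matrix with $A_b(b)=0$ and $A_b'(b)=I$. Then $V_b=|\det A_b|$ is the volume, or the area in the null case, of a small body released from a point. In the formulation of \cite{CK}, the singularity is Tipler strong along the geodesic if $\liminf_{\lambda\to L}V_b=0$ for every $b$. It is Kr\'olak strong if, for every $b$, $V_b'$ is negative somewhere in $(b,L)$. Otherwise it is weak in the respective sense. The integral tests of \cite{CK} that establish weakness involve curvature components that we do not control, so we work with these definitions directly.

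Fix $q$ and apply (\ref{Z}) along a sequence $t_2\to T$. By Fatou's lemma, the directions that lie in infinitely many of the resulting sets $Z$ form a fraction at least $1-C\varepsilon$. For each of them there is no conjugate point in $(0,L)$, the function $y$ is bounded by a constant $Y$, and $\limsup y>0$. By (\ref{ray}),
\[
y(\lambda)-Y\int_0^\lambda(\lambda-\zeta)\,u(\zeta)\,d\zeta
\]
is concave. The integral converges as $\lambda\to L$ by (I), so this concave function is bounded and has a limit. Hence $y$ has a finite positive limit $y(L)$.

For any later vertex $b\in(0,L)$, reduction of order gives
\begin{equation}\label{Ab}
A_b(\lambda)=A(\lambda)\int_b^\lambda P\,d\zeta\;A(b)^{\mathsf T},\qquad P=(A^{\mathsf T}A)^{-1}.
\end{equation}
The determinant of the integral is positive and increasing, so $V_b$ has no zeros and has a positive limit. The limit is finite, by (\ref{taylor}) started at $b$, because $\int_b^L(L-\zeta)u\,d\zeta\le C\varepsilon$. The counting argument yields:

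\medskip\noindent
(B) \emph{Under (I), along almost every causal geodesic and for every $b$ close enough to $L$, no point in $(b,L)$ is conjugate to $b$, and $V_b$ tends to a finite positive limit. In particular, the singularity is Tipler weak along the geodesic.}
\medskip

Kr\'olak's criterion asks for a lower bound on $y'$. An estimate that stops at $T$ does not provide it, since a positive concave function may end with infinite slope. Such a slope is excluded if $y$ can be prolonged as a positive, nearly concave function for a definite time beyond $T$. We arrange this by folding the spacetime back on itself just before the singularity.

Assume (II), and choose times $\tau\to T$ with $\kappa(\tau)\le\kappa_*$. For each $\tau$ and a small $\eta>0$, let $f$ be a smooth concave function equal to $t$ for $t\le\tau$ and to $2\tau+\eta-t$ for $t\ge\tau+\eta$. Then $|\dot f|\le1$ and $\int|\ddot f|\,dt=2$. Define the auxiliary metric
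\begin{equation}\label{fold}
\tilde g=-N(f(t),x)^2dt^2+\gamma_{f(t)}.
\end{equation}
Its extrinsic curvature is $\dot fK$, so (\ref{kappa}) holds with $\tilde\kappa=\kappa\circ f$. Outside the layer $\tau\le t\le\tau+\eta$ it is locally isometric to $g$, and (\ref{mu}) holds with $\tilde\mu=\mu\circ f$.

Inside the layer, $\ddot f$ enters the Ricci tensor only through the time derivative of the extrinsic curvature. The Gauss--Codazzi equations give
\begin{equation}
\frac{\widetilde{\Ric}(v,v)}{E^2}=\frac{\ddot f}{N}\,\big[K(w,w)-\tr K\big]+O(C_\tau),
\end{equation}
with $N$ and $K$ evaluated at time $f(t)$. The constant $C_\tau$ depends on derivatives of $g$ near $t=\tau$ over a compact set. It may diverge as $\tau\to T$, but it does not depend on $\eta$. We choose $\eta$ so small that $\tau+\eta<T$, that $C_\tau\eta\le1$, and that $\kappa\le\kappa_*+1$ on $[\tau,\tau+\eta]$. The layer then contributes at most $1+C(\kappa_*+1)$ to $\int\tilde\mu\,dt$. Consequently
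\begin{equation}\label{mutilde}
\int\tilde\mu\,dt\le C_*,
\end{equation}
with $C_*$ independent of $\tau$. From here on, $C$ may depend on $C_*$.

Fix $q$ and take $t_2=T+\frac12(T-t_1)$, with $\rho=N_0(t_2-t_1)$ once more. For $\tau$ close to $T$, the function $f$ maps $[t_1,t_2]$ into $[t_1,T)$, and
\[
\int_{t_1}^{t_2}\tilde\kappa\,dt\le2\int_{t_1}^T\kappa\,dt+(\kappa_*+1)\eta.
\]
The last integral in (\ref{small}) is at most $C_*(t_2-t_1)$. Hence $\tilde g$ satisfies (\ref{small}) for all these $\tau$, with a common $\tilde\varepsilon(t_1)$ that tends to zero as $t_1\to T$.

Take a direction in the set $Z$ of $\tilde g$. Along its ray $0<\tilde y\le2\rho$ on $(0,\ell]$ and $\tilde y''\le2\rho\tilde u$, where $\int\tilde u\,d\lambda\le C$ by (\ref{mutilde}). At any point with $t\le\tau$ we have $\tilde y=y$ and $\ell-\lambda\ge\rho/4$. There
\[
0<\tilde y(\ell)\le y(\lambda)+(\ell-\lambda)\big[y'(\lambda)+C\rho\big],
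\]
and so
\begin{equation}\label{slope}
y'(\lambda)\ge-8-C\rho.
\end{equation}
This bound does not depend on $\tau$. It therefore holds on all of $(0,L)$ for the directions that lie in infinitely many of these sets $Z$. Intersecting with the set used for (B), we find that all but a fraction $C(\varepsilon+\tilde\varepsilon)$ of the rays of $g$ from $q$ satisfy both (\ref{slope}) and $0<y(L)<\infty$.

Along such a ray the positive part of $y''$ is integrable, by (\ref{ray}) and (II). By (\ref{slope}), $y''$ itself is integrable. Thus $\theta=my'/y$ has a finite limit, and $\Ric(v,v)+|\sigma|^2$ is integrable near $L$. Since $\Ric(v,v)\ge-\mu E^2$, the two terms are integrable separately, and $B$ is square integrable near $L$.

The equations $A'=BA$ and $(A^{-1})'=-A^{-1}B$ now show that $A$ has an invertible limit and that $A'$ is square integrable. By (\ref{Ab}) the same holds for $A_b$, and the columns of $A$ and $A_b$ span all Jacobi fields. Moreover,
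\begin{equation}
\frac{V_b'}{V_b}=\theta+\tr\Big[\Big(\int_b^\lambda P\,d\zeta\Big)^{-1}P(\lambda)\Big].
\end{equation}
Near $L$ the matrix $P$ lies between two positive multiples of the identity. The last term is therefore at least $c/(L-b)$, with $c>0$ independent of $b$, whereas $\theta$ is bounded. The sum is positive once $b$ is close to $L$. A last use of the counting argument gives:

\medskip\noindent
(C) \emph{Under (I) and (II), the following hold along almost every causal geodesic. The component $\Ric(v,v)$ is absolutely integrable up to $L$. Every Jacobi field has a finite limit in a parallel frame and a square integrable derivative. For every $b$ close enough to $L$, the matrix $A_b$ has an invertible limit, and $V_b'/V_b$ is positive on $(b,L)$ and has a finite limit. In particular, the singularity is Kr\'olak weak along the geodesic.}
\medskip

So a small body is not stretched or flattened without bound in any direction. This also excludes the deformationally strong singularities of Ori \cite{ori}.

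In a FLRW model, (C) implies its own version without exceptions. Along a light ray $\Ric(v,v)$ equals $-2E^2\dot H$ plus a bounded term, so a single good ray shows that $\dot H$ is integrable. Then the whole Riemann tensor is integrable along every causal geodesic, and the weakness found in \cite{FL1} follows.

The conditions on $\kappa$ cannot be relaxed much, even with $\mu=0$. In a flat FLRW model with $d=3$,
\[
\Ric(v,v)=E^2\big[-(3-|w|^2)\,\ddot a/a+2|w|^2H^2\big].
\]
Let $a$ be concave, with a positive limit and with $\dot a\to-\infty$, however slowly. Then (I) holds, but $\int\Ric(v,v)\,d\lambda$ diverges along every causal geodesic. Since $\theta'\le-\Ric(v,v)$, the singularity is Kr\'olak strong along all of them. So no rate of divergence of $\kappa$ can be allowed in (II). Similarly, $a=(T-t)^c$ with arbitrarily small $c>0$ has $\kappa=c/(T-t)$ and just violates (I). Its screen Jacobi fields $a\int dt/a$ tend to zero, so it is Tipler strong along every light ray.

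It remains to show that exceptional geodesics exist. Put $T=1$ and $s=1-t$. Let $\chi$ be a compactly supported cutoff on $\mathbb R^3$ equal to one near the origin. For $t$ close to $1$, consider
\begin{subequations}\label{example}
\begin{gather}
g=-e^{2\psi}dt^2+t^{4/3}\delta_{ij}\,dx^idx^j,\\
\psi=\tfrac12\,\chi(x)\,s^6\ln\big(1+|x|^2/s^8\big).
\end{gather}
\end{subequations}
Uniformly in $x$ we have $\psi,\partial_t\psi=O(s^5|\ln s|)$, $\partial_i\psi=O(s^2)$ and $\partial_t\partial_i\psi=O(s)$. Hence $\kappa$ is bounded, and $g$ has a $C^1$ continuation by the Einstein--de Sitter metric.

Where $\chi=1$, the Euclidean Hessian of $\psi$ has eigenvalues
\[
\frac{s^6}{s^8+|x|^2}\ \ \text{(twice)},\qquad\frac{s^6(s^8-|x|^2)}{(s^8+|x|^2)^2},
\]
and any two of them have a positive sum. Elsewhere the Hessian tends uniformly to zero. It follows that $\Delta\psi$ and $X:=|w|^2\Delta\psi-\nabla^2\psi(w,w)$ are both bounded below by $-o(1)$.

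The slices are flat and $K=He^{-\psi}\gamma$, with $H=2/(3t)$. The Gauss--Codazzi equations give, for the Ricci and Einstein tensors,
\begin{align*}
\frac{\Ric(v,v)}{E^2}&=X+(1-|w|^2)\Delta\psi\\
&\quad+\tfrac32(1+|w|^2)H^2+o(1),\\
\frac{G(v,v)}{E^2}&=X+3H^2+o(1).
\end{align*}
Both are positive for small $s$. Thus the strong and weak energy conditions hold, and so do (I) and (II). The density $G(n,n)=3H^2e^{-2\psi}$ stays finite while the pressure at $x=0$ diverges, as befits a sudden singularity.

On the line $x=0$ both $\psi$ and $\nabla\psi$ vanish, so this line is a geodesic with proper time $t$. The tidal tensor along it is isotropic, and each component of a Jacobi field obeys
\begin{equation}
\ddot J+\Big(\frac1{t^{4/3}s^2}+\frac2{9t^2}\Big)J=0.
\end{equation}
The point $s=0$ is a regular singular point with exponents $(1\pm i\sqrt3)/2$. Every solution is therefore $O(s^{1/2})$, and it vanishes infinitely often. The singularity is both Tipler and Kr\'olak strong along this geodesic, so ``almost every'' cannot be replaced by ``every'' in (B) or (C). A strong singularity with a continuous nondegenerate metric was given earlier in \cite{ori}. The point of (\ref{example}) is that it satisfies all our hypotheses, with a $C^1$ metric and a finite density.

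To sum up, the weakness of sudden singularities does not depend on homogeneity or on a series expansion. A bounded expansion rate and an integrable lower bound on the Ricci tensor already ensure that almost every causal geodesic gets through and that small bodies carried along it suffer a finite deformation. If the expansion rate is merely integrable, as in type III, the statements on geodesics and on Tipler's criterion survive. We have not shown that the continuation in (A) is unique, nor that the lower bound (\ref{mu}) is indispensable for weakness.

The Big Rip of phantom cosmologies \cite{caldwell} lies on the other side of the threshold, together with the Big Crunch, since in both cases the integral of $|H|$ diverges. Our results show that this distinction persists without symmetry. Under the strong energy condition, a metric of the form (\ref{metric}) can be Tipler strong along a set of geodesics of positive measure only if its extrinsic curvature and lapse gradient admit no integrable bound.

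\end{document}
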